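\documentclass[a4paper,11pt]{article}
\usepackage{a4wide}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbf{R}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\E}{\mathbf{E}}
\renewcommand{\P}{\mathbf{P}}
\newcommand{\Ind}{\mathbf{1}}
\newcommand{\ep}{\varepsilon}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\G}{\mathscr{G}}
\newcommand{\Ex}{\mathscr{E}}
\newcommand{\Lop}{\mathcal{L}}

\title{Branching Brownian motion with a moving barrier:\\ A short proof of the L\'evy limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
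\maketitle

{\leftskip=2truecm \rightskip=2truecm \small
\noindent{\bfseries Abstract.} Maillard approximated branching Brownian motion with selection of the $N$ right-most particles by a system with a random absorbing barrier, and showed that the recentered barrier converges to a L\'evy process. We give a short proof of this theorem, for the same model and under slightly weaker hypotheses. It\^o's formula, applied to three explicit functions, shows that the barrier follows a random walk whose steps are taken at an almost constant rate. The proof uses no heat kernel estimates, spines or conditioned processes.

\bigskip
\noindent{\bfseries Keywords.} Branching Brownian motion, Brunet--Derrida particle system, Lyapunov function.
\par}

\section{Introduction}

In branching Brownian motion (BBM), particles perform independent Brownian motions on the real line, and each of them is replaced at rate $1$ by $k$ particles with probability $q(k)$. We assume throughout that
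\[
 m=\sum_k (k-1)q(k)>0,\qquad \sum_k k^2q(k)<\infty,
\]
and we set $c_0=\sqrt{2m}$. If only the $N$ right-most particles are kept at all times, one obtains the $N$-BBM, a model of the type proposed by Brunet and Derrida \cite{BD}. Brunet, Derrida, Mueller and Munier \cite{BDMM} predicted that its position fluctuates on the timescale $\log^3N$, and they computed the cumulants of the fluctuations.

Maillard \cite{M11} confirmed this prediction for an approximate model in which selection is carried out by an absorbing barrier. The barrier waits until some particle founds an exceptionally large family, and then advances far enough to restore the size of the population. The main theorem of \cite{M11} says that \emph{the recentered barrier converges to a spectrally positive L\'evy process, whose L\'evy measure is a multiple of the image of $x^{-2}\dd x$ under $x\mapsto c_0^{-1}\log(1+x)$.}

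This article gives a short proof of that theorem and of its version in Skorokhod's topology (Theorems 7.2 and 7.3 of \cite{M11}). The model and the precise statements are in Section~\ref{sec:barrier}. Besides standard stochastic calculus and weak convergence theory, we use four classical results: the existence of the critical traveling wave \cite{KPP}, extinction at the critical drift \cite{Kesten}, the strong branching property \cite{Chauvin}, and the functional limit theorem for random walks \cite{Skorokhod}.

\subsection{Related work}

Berestycki, Berestycki and Schweinsberg \cite{BBS} treated a barrier of constant slope and obtained Neveu's continuous-state branching process in the limit. From their work come the weights called $w$ and $g$ below, and the idea of stopping the descendants of a far-out particle on a critical line. The moving barrier, the notion of a breakout and the division of time into pieces, one for each breakout, are due to Maillard \cite{M11}.

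The proof in \cite{M11} sorts the particles into tiers, conditions on the time of the first breakout, and studies separately the family responsible for it and the remaining particles. This requires moment bounds for conditioned branching processes, a spine decomposition and estimates for the Brownian taboo process. The same scheme appears in \cite{M16}, where the result is carried over to the $N$-BBM itself, and we know of no other proof. Maillard and Schweinsberg \cite{MS} shortened the method of \cite{BBS} in their study of a fixed barrier with critical drift. Like them, we work with a Laplace transform when describing the descendants of a single particle.

Section~\ref{sec:critical} rests on Neveu's multiplicative martingale \cite{Neveu}. It is a variant of known results on the limit of the derivative martingale (\cite{BBS} and \cite[Proposition~4.1]{M11}), and we prove it in full. Viewing a population as a time-changed random walk goes back to Lamperti \cite{Lamperti}, and Lyapunov functions are a standard tool. What is new here, to our knowledge, is the use of the functions $v$ and $h$ of Section~\ref{sec:interval} and the pathwise argument built on them. We do not reprove the results of \cite{M16} on the $N$-BBM, nor the auxiliary results of \cite{M11} on error rates and on the ancestry of a breakout.

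\subsection{Heuristic ideas and overview of the proof}

Seen from the barrier, the particles live mostly in an interval $(0,a)$, where $a\approx c_0^{-1}\log N$. The population is measured by a weighted sum $Z_t$, which the barrier keeps close to a large number $K$. Whenever a particle hits $a$, its descendants add an amount $K\xi$ to $Z_t$. The variables $\xi$ are independent, with a tail of order $1/(Kx)$. Advancing the barrier by $\Delta$ divides $Z_t$ by about $e^{c_0\Delta}$, so each hit costs a displacement $c_0^{-1}\log(1+\xi)$. As a function of the number of hits, the barrier should therefore be a random walk.

Two things have to be proved: that nothing else affects $Z_t$, and that hits occur at the rate $\pi Z_t/a^3$. Let $\Lop$ be the generator of the mean semigroup. We apply It\^o's formula to three functions.
\begin{enumerate}
 \item The weight $w$ that defines $Z_t$ satisfies $\Lop w=0$. Between hits, and while the barrier rests, $Z_t$ is thus a local martingale.
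 \item A function $v$ satisfies $\Lop v=\pi a^{-3}w$, $v(0)=0$ and $v(a)=1$. It expresses the number of hits as $\pi a^{-3}\int_0^tZ_s\,\dd s$ plus a local martingale and small terms.
 \item A Lyapunov function $h$ bounds these small terms and the quadratic variations of all the martingales, including its own.
\end{enumerate}
The errors are of order $\sqrt K$, up to logarithms, \emph{uniformly in time}. The identities can therefore be evaluated at the random time of a breakout, and this is why no conditioning is needed.

\section{Branching Brownian motion with absorption at a critical line}
\label{sec:critical}

Start a BBM with drift $-c_0$ from one particle at the origin, and stop each particle when it reaches $-y<0$. We call this process an \emph{excursion}, and say that the stopped particles \emph{land}. By Kesten's theorem \cite{Kesten}, there is almost surely a finite time $\tau_{\mathrm{end}}$ at which the last moving particle lands or dies. Let $N_y$ be the number of landings, $\tau_1,\dots,\tau_{N_y}$ their times, and $\tau_{\max}$ the largest of these ($0$ if $N_y=0$). Put
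\[
 W_y=c_0ye^{-c_0y}N_y .
\]

\begin{lemma}\label{lem:wave}
There are $\beta\in\R$ and a continuous function $\phi:\R\to(0,1)$, depending only on $q$, such that $\phi(x)=(c_0x+\beta+o(1))e^{-c_0x}$ as $x\to\infty$ and
\begin{equation}\label{eq:neveu}
 \E\big[(1-\phi(x+y))^{N_y}\big]=1-\phi(x),\qquad x\in\R,\ y>0.
\end{equation}
\end{lemma}

\begin{proof}
The function $F(u)=1-u-\sum_kq(k)(1-u)^k$ is $C^2$ and strictly concave on $[0,1]$, with $F(0)=0$, $F'(0)=m$ and $F(1)\le0$. So it has exactly one zero $u^*$ in $(0,1]$, and $0\le mu-F(u)\le Cu^2$. For such a nonlinearity, the theorem of Kolmogorov, Petrovskii and Piskunov \cite{KPP} gives a strictly decreasing solution of
\[
 \tfrac12\phi''+c_0\phi'+F(\phi)=0,\qquad \phi(-\infty)=u^*,\quad\phi(+\infty)=0 .
\]
As $x\to\infty$, the pair $(\phi,\phi')$ tends to the origin, where the linearized system has the double eigenvalue $-c_0$. Hence $\phi(x)=O(e^{-3c_0x/4})$. For $\chi(x)=e^{c_0x}\phi(x)$ we get
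\[
 0\le\chi''(x)=2e^{c_0x}\big(m\phi(x)-F(\phi(x))\big)=O(e^{-c_0x/2}),
\]
so that $\chi(x)=\alpha x+\beta+o(1)$ for some $\alpha$ and $\beta$. Since $\chi$ is convex and positive with $\chi(-\infty)=0$, we have $\alpha>0$. Translating $\phi$ makes $\alpha=c_0$.

By the differential equation and It\^o's formula, the product of $1-\phi(x-z)$ over the positions $z$ of all moving and landed particles at time $t$ is a bounded martingale. Letting $t\to\infty$ gives \eqref{eq:neveu}.
\end{proof}

\begin{proposition}\label{prop:W}
There is a constant $c_1$, depending only on $q$, with the following property. Let $\psi:[0,\infty)\to\C$ be bounded, measurable and almost everywhere continuous, with $\psi(x)=\psi'(0)x+O(x^2)$ near $0$. If $r,y\to\infty$ in such a way that $(\log r)^2/y\to0$, then
\[
 r\,\E[\psi(W_y/r)]=\psi'(0)(\log r+c_1)+\int_0^\infty\big(\psi(x)-\psi'(0)x\Ind_{(x\le1)}\big)\frac{\dd x}{x^2}+o(1).
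\]
In particular, $r\,\P(W_y>r)\to1$ and $\E[W_y\Ind_{(W_y\le r)}]=\log r+O(1)$.
\end{proposition}

\begin{proof}
Let $\varrho$ be $r$ times the law of $W_y/r$, and let $\Phi(\lambda)=\int(1-e^{-\lambda x})\,\varrho(\dd x)$. Fix $\lambda>0$. By Lemma~\ref{lem:wave}, uniformly in $x\ge0$,
\[
 -\log(1-\phi(x+y))=c_0ye^{-c_0y}\,e^{-c_0x}\big(1+O((1+x)/y)\big).
\]
By the intermediate value theorem, this equals $c_0ye^{-c_0y}\lambda/r$ for some $x\in[0,2c_0^{-1}\log r]$, and then $e^{-c_0x}=(\lambda/r)(1+O(y^{-1}\log r))$. For this $x$, equation \eqref{eq:neveu} reads
\begin{equation}\label{eq:Phi}
 \Phi(\lambda)=r\phi(x)=\lambda(\log r+\beta)-\lambda\log\lambda+o(1).
\end{equation}
The expansion also holds for $\lambda=0$. Taking second differences removes the linear term. Since the second derivative of $\lambda\log\lambda$ is $\int_0^\infty e^{-\lambda x}\dd x$, we get for every $\lambda\ge0$,
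\[
 \int e^{-\lambda x}(1-e^{-x})^2\varrho(\dd x)=-\Phi(\lambda)+2\Phi(\lambda+1)-\Phi(\lambda+2)
 \longrightarrow\int_0^\infty e^{-\lambda x}(1-e^{-x})^2\frac{\dd x}{x^2}.
\]
By the continuity theorem for Laplace transforms, the finite measures $(1-e^{-x})^2\varrho(\dd x)$ on $[0,\infty)$ converge weakly to $(1-e^{-x})^2x^{-2}\dd x$. We integrate the function $(\psi(x)-\psi'(0)(1-e^{-x}))/(1-e^{-x})^2$, which is bounded and almost everywhere continuous, and obtain
\[
 \int\psi\,\dd\varrho=\psi'(0)\Phi(1)+\int_0^\infty\big(\psi(x)-\psi'(0)(1-e^{-x})\big)\frac{\dd x}{x^2}+o(1).
\]
With \eqref{eq:Phi}, this is the claim, for $c_1=\beta+\int_0^\infty(e^{-x}-1+x\Ind_{(x\le1)})x^{-2}\dd x$. For the last two assertions, take $\psi(x)=\Ind_{(x>1)}$ and $\psi(x)=x\Ind_{(x\le1)}$.
\end{proof}

\section{Branching Brownian motion in an interval}
\label{sec:interval}

For large $a$, let $\mu=\sqrt{c_0^2-\pi^2/a^2}$, so that $0\le c_0-\mu=O(a^{-2})$. The mean semigroup of BBM with drift $-\mu$ has generator $\Lop\varphi=\frac12\varphi''-\mu\varphi'+m\varphi$. On $[0,a]$, define $g(x)=e^{\mu(x-a)}$ and
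\begin{gather*}
 w(x)=g(x)\,a\sin\frac{\pi x}a,\qquad v(x)=-g(x)\,\frac xa\cos\frac{\pi x}a,\\
 h(x)=g(x)\Big(3-g(x)^{1/2}+16\,\frac xa\Big(1-\frac xa\Big)\Big).
\end{gather*}

\begin{lemma}\label{lem:functions}
For large $a$, the following hold on $[0,a]$, with $C$ depending only on $q$.
\begin{enumerate}
 \item $\Lop w=0$, \ $w(0)=w(a)=0$ \ and \ $|w'-\mu w|\le\pi g$.
 \item $\Lop v=\pi a^{-3}w$, \ $v(0)=0$, \ $v(a)=1$ \ and \ $|v|\le g$.
 \item $\Lop h\le-\frac{\mu^2}8g^{3/2}-a^{-2}g+8\pi^2a^{-3}w$, \ $h(a)=2$, \ $2g\le h\le7g$ \ and \ $h'\ge0$.
 \item $\varphi^2+(\varphi')^2\le Cg^{3/2}$ \ for $\varphi\in\{w,v,h\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The choice of $\mu$ gives $\Lop(gu)=\frac12g\,(u''+\pi^2a^{-2}u)$ for every $C^2$ function $u$. The first two points follow by differentiation. For $u=h/g$ we have
\[
 2\le u\le7,\qquad u\le3+16\sin(\pi x/a),\qquad u''=-\tfrac{\mu^2}4g^{1/2}-32a^{-2}.
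\]
Since $3\pi^2<30$, this gives the bound on $\Lop h$. Moreover, $h'=g(\mu u+u')\ge g(2\mu-\mu/2-16/a)\ge0$. Finally, all three functions satisfy $|\varphi(x)|+|\varphi'(x)|\le C(1+a-x)g(x)\le Cg(x)^{3/4}$.
\end{proof}

\section{The system with the moving barrier}
\label{sec:barrier}

We now recall the model of \cite{M11}. Fix $\kappa>0$. There are two large parameters, $A$ and $a$, and we write
\[
 K=\kappa e^A,\qquad \theta=c_0^2a^3/\pi^2,\qquad n=c_0^2K/\pi .
\]
Here $\theta$ is the unit of time, and $n$ will turn out to be the number of hits per unit. Three more parameters $\ep$, $y$ and $\zeta$ depend on $A$ only, and satisfy
\begin{equation}\label{eq:param}
 e^{-A/6}=O(\ep),\qquad \ep=o(A^{-6}),\qquad y\ge e^{2A},\qquad \P(\tau_{\max}>\zeta)\le e^{-2A}.
\end{equation}
We are also given a measurable family $(f_x)_{x\ge0}$ of continuous non-decreasing functions on $\R$ that vanish on $(-\infty,0]$, such that $f_x(t)\to x$ as $t\to\infty$, uniformly for $x$ in bounded sets.

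As in \cite{M11}, $a$ goes to infinity first. Thus all statements are meant for large $A$ and $a\ge a_0(A)$, with a suitable function $a_0$, and limits are taken as $A\to\infty$ under this constraint. We write $o_a(1)$ for a deterministic term that vanishes as $a\to\infty$ with $A$ fixed. By enlarging $a_0$, it can be made smaller than any given positive function of $A$. The constants in $C$, $O(\cdot)$ and $\asymp$ are deterministic and do not depend on $A$, $a$ or the initial configuration.

A finite configuration $\nu$ of particles in $(0,a)$ is called \emph{good} if
\[
 |e^{-A}\nu(w)-\kappa|\le\ep^{3/2}\qquad\text{and}\qquad\nu(g)\le1,
\]
where $\nu(\varphi)$ is the sum of $\varphi$ over the positions of the particles. We run a BBM with drift $-\mu$ from a good configuration and kill the particles that meet a barrier $b_t$, which is constructed as follows.
\begin{enumerate}
 \item The barrier starts at rest at $0$. A \emph{hit} occurs when a particle that is not part of an excursion in progress reaches distance $a$ from the barrier. If this happens at time $t$, its descendants are followed until they land on the line $t+s\mapsto b_t+a-y+(c_0-\mu)s$. Relative to this line, they form an excursion in the sense of Section~\ref{sec:critical}. Once landed, a particle moves on and can produce further hits.
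 \item An excursion is a \emph{breakout} if $\tau_{\max}>\zeta$, or if its \emph{weight} $\sum_jw(a-y+(c_0-\mu)\tau_j)$ exceeds $\ep e^A$. Let $T$ be the time of the first hit whose excursion is a breakout, and let $T'=T+\tau_{\max}$ for this excursion.
 \item Let $Z_T$ be the sum of $w$ over the particles at time $T$, where the particles belonging to an excursion in progress are replaced by the positions of that excursion's remaining landings. The breakout is counted among these excursions. Set
 \[
  \Delta=c_0^{-1}\log\big((Z_T/K)\vee1\big),\qquad T_1=(T+a^{5/2})\vee T',
 \]
 and $b_t=f_\Delta((t-T')/a^2)$ for $t\le T_1$.
 \item At time $T_1$ the construction starts again from the surviving particles, with $b_{T_1}$ as the new origin. This yields times $0=T_0<T_1<T_2<\cdots$.
\end{enumerate}
It is irrelevant how the construction is continued in degenerate cases, such as $T=\infty$ or a restart from a configuration that is not good. They will be shown to have vanishing probability on the timescale $\theta$.

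Let $\Lambda$ be the image of the measure $x^{-2}\dd x$ on $(0,\infty)$ under $x\mapsto c_0^{-1}\log(1+x)$.

\begin{theorem}\label{th:1}
The finite-dimensional distributions of $X_t=b_{\theta t}-At$, $t\ge0$, converge to those of the L\'evy process $L$ with $L_0=0$ and
\begin{equation}\label{eq:levy}
 \log\E[e^{\ii\lambda L_1}]=\ii\lambda(\log\kappa+c)+c_0\int_0^\infty\big(e^{\ii\lambda x}-1-\ii\lambda x\Ind_{(x\le1)}\big)\Lambda(\dd x),
\end{equation}
where the constant $c$ depends only on $q$.
\end{theorem}

\begin{theorem}\label{th:2}
Let $J_t=b_{T_j}$ for $T_j\le t<T_{j+1}$. Then the process $X'_t=J_{\theta t}-At$ converges in law to $L$ in Skorokhod's topology.
\end{theorem}

\begin{remark}
The hypotheses of \cite{M11} imply ours. There, $\ep=O(A^{-17})$, the $f_x$ are $C^2$ with bounds on their derivatives, and a parameter $\eta\le e^{-2A}$ satisfies $y\ge1/\eta$, $\P(\tau_{\max}>\zeta)\le\eta$ and $\nu(g)\le\eta\,\nu(w)$ for the initial configuration.
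\end{remark}

To each excursion we attach the number
\[
 \xi=\pi ye^{-c_0y}N_y/K=W_y/(c_0K/\pi),
\]
whose law does not depend on $a$. Given i.i.d.\ excursions $\Ex_1,\Ex_2,\dots$, we write $\xi_1,\xi_2,\dots$ for these numbers and $I$ for the index of the first breakout. Thus $I$ is geometric, with a parameter that we call $p$. Both theorems will follow from a description of one piece of the barrier.

\begin{proposition}\label{prop:piece}
We have $np\asymp1/\ep$. On an extension of the probability space, there are i.i.d.\ excursions $(\Ex_i)_{i\ge1}$ and an event $G$, with $\P(G^c)=o(\ep)$ uniformly over good initial configurations, on which
\begin{gather}
 I/n+\textstyle\sum_{i<I}\xi_i\le A^{-2},\label{eq:small}\\
 T_1/\theta=(1+O(A^{-2}))\,I/n+O(\ep^{3/2}),\label{eq:time}\\
 b_{T_1}=(1+O(A^{-2}))\,c_0^{-1}\textstyle\sum_{i\le I}\log(1+\xi_i)+O(\ep^{3/2}).\label{eq:shift}
\end{gather}
Moreover, on $G$ the configuration at time $T_1$, seen from the barrier, is good. Conditionally on $G$, this configuration, $(b_t)_{t\le T_1}$ and $\Ex_1,\dots,\Ex_I$, its particles start independent BBMs.
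\end{proposition}

\subsection{Proof of Proposition \ref{prop:piece}}

\paragraph{The excursions.}
Let $\rho$ be the configuration formed by the points $a-y+(c_0-\mu)\tau_j$ of an excursion. If $\tau_{\max}\le\zeta$, all of them lie at $a-y+o_a(1)$, so that
\begin{equation}\label{eq:rho}
 \rho(w)=(1+o_a(1))K\xi,\qquad\rho(g)=(1+o_a(1))K\xi/(\pi y).
\end{equation}
Call an excursion \emph{tame} if $\xi\le A$, $\tau_{\max}\le\zeta$ and $\tau_{\mathrm{end}}\le a$, and \emph{wild} otherwise. Put $\bar\xi=\xi\Ind_{(\text{tame})}$.

Proposition~\ref{prop:W} and \eqref{eq:param} give $\P(\xi>x)\asymp1/(xK)$ for $\ep/(2\kappa)\le x\le A$. By \eqref{eq:rho}, a breakout with $\tau_{\max}\le\zeta$ has $\xi\ge\ep/(2\kappa)$, and an excursion that is not a breakout has $\xi\le2\ep/\kappa$. Also $\P(\tau_{\mathrm{end}}>a)=o_a(1)$. Using Proposition~\ref{prop:W} once more for the truncated mean, we find
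\begin{equation}\label{eq:marks}
 p\asymp\frac1{\ep K},\qquad\P(\text{wild})\le\frac C{AK},\qquad\E[\xi\Ind_{(\xi\le A)}]\le\frac{CA}K .
\end{equation}
In particular $np\asymp1/\ep$. If $B$ denotes the event of a breakout, expanding the square gives
\[
 \E\Big[\Big(\sum_{i<I}\xi_i\Big)^2\Big]=\frac{\E[\xi^2\Ind_{B^c}]}p+\frac{2\,\E[\xi\Ind_{B^c}]^2}{p^2}\le C\ep^2A^2 .
\]
Since also $\E[(I/n)^2]\le C\ep^2$, Markov's inequality shows that
\begin{equation}\label{eq:smallprob}
 \P(\text{\eqref{eq:small} fails})\le C\ep^2A^6=o(\ep).
\end{equation}

\paragraph{Exploring the system.}
We keep recording hits and excursions after time $T$, although they no longer influence the barrier. Living particles that are not part of an excursion in progress are called \emph{active}. At each hit, we remove the particle and reveal its whole excursion at once. If the excursion is tame, we place a \emph{dormant} particle at the position of each of its landings. A dormant particle neither moves nor branches, and it becomes active at its landing time. If the excursion is wild, we place nothing.

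Let $\nu_t$ be the configuration of the active and dormant particles, seen from the barrier, and $\nu_t^\circ$ that of the active ones. Let $R_t$ be the number of hits up to time $t$, and set
\[
 Z_t=\nu_t(w),\qquad H_t=\nu_t(h).
\]
The exploration is stopped at
\[
 \sigma=(T+a^{5/2})\wedge a^3\wedge\inf\{t:Z_t\ge2AK\}\wedge(\text{time of the first hit with a wild excursion}).
\]
All processes are right-continuous, and $\G_t$ denotes the information revealed by time $t\wedge\sigma$. If $T<\sigma$, then $Z_T$ is the quantity used to define $\Delta$, and both $\Delta$ and $T'$ are $\G_T$-measurable. So $b$ is adapted, continuous and non-decreasing on $[0,\sigma]$. It is bounded there by $c_0^{-1}\log(2A)$, which is far below $a-y$. Hence it never meets an excursion or a dormant particle, and $\nu_t$ is carried by $(0,a)$.

Given what has been revealed, the subtrees rooted at the active particles and at the landing points of the dormant ones are independent BBMs. This follows by induction over the hits, which almost surely occur one at a time and do not accumulate. Indeed, until the next hit the barrier is a known function, so the strong Markov property applies at that hit. The strong branching property \cite{Chauvin} then says that the new excursion is independent of the past, and that the particles stopped on its line start independent BBMs.

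Let $\Ex_i$ be the excursion of the $i$-th hit for $i\le R_\sigma$, and an independent copy for $i>R_\sigma$. These excursions are i.i.d., and $R_T=I$ if $T\le\sigma$. The events $\{i\le R_\sigma\}$ and $\{i\le I\}$ are decided before $\Ex_i$ is revealed, which will allow us to use Wald's identity. Let $\rho_i$ be the configuration of dormant particles created at the $i$-th hit, seen from the barrier at that time. By \eqref{eq:rho} and $y\ge e^{2A}$,
\begin{equation}\label{eq:rhoi}
 |\rho_i(w)-K\bar\xi_i|+\rho_i(g)\le K^{-1/2},\qquad\text{and so}\qquad\rho_i(h)\le1 .
\end{equation}

Let $D_t$ count the particles killed at the barrier. For $\varphi\in\{w,v,h\}$ and $t\le\sigma$, It\^o's formula gives
\begin{equation}\label{eq:ito}
 \nu_t(\varphi)=\nu_0(\varphi)+M^\varphi_t+\int_0^t\nu_s^\circ(\Lop\varphi)\,\dd s-\int_0^t\nu_s(\varphi')\,\dd b_s+\sum_{i\le R_t}\big(\rho_i(\varphi)-\varphi(a)\big)-\varphi(0)D_t .
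\end{equation}
Here $M^\varphi$ is the sum of the Brownian integrals and the compensated branching jumps of the active particles. It is a locally square-integrable $(\G_t)$-martingale, stopped at $\sigma$. By Lemma~\ref{lem:functions},
\begin{equation}\label{eq:bracket}
 \langle M^\varphi\rangle_\sigma=\int_0^\sigma\nu_s^\circ\Big((\varphi')^2+\varphi^2\sum_k(k-1)^2q(k)\Big)\dd s\le C\int_0^\sigma\nu_s^\circ(g^{3/2})\,\dd s .
\end{equation}

\paragraph{The Lyapunov function.}
Set $M^*=\sup_{t\le\sigma}(|M^w_t|+|M^v_t|+|M^h_t|)$ and $H^*=\sup_{t\le\sigma}H_t$.

\begin{lemma}\label{lem:lyapunov}
We have
\begin{gather}
 \E[R_\sigma]\le CAK,\qquad\E\big[M^*+H^*+(R_\sigma-I)^+\big]\le C\sqrt{AK},\label{eq:moments}\\
 \P\big(\sigma=T+a^{5/2},\ H_\sigma+R_\sigma-R_{\sigma-a}\ge1\big)=o_a(1).\label{eq:relax}
\end{gather}
\end{lemma}

\begin{proof}
Take $\varphi=h$ in \eqref{eq:ito}. The motion of the barrier and the killing can only decrease $H$. Each hit decreases it by at least $1$, by \eqref{eq:rhoi}. Since $Z<2AK$ before $\sigma$, Lemma~\ref{lem:functions} gives for $s\le t\le\sigma$,
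\begin{equation}\label{eq:key}
 H_t+R_t-R_s+\int_s^t\nu_u^\circ\Big(\frac{\mu^2}8g^{3/2}+\frac g{a^2}\Big)\dd u\le H_s+M^h_t-M^h_s+CAK\,\frac{t-s}{a^3}.
\end{equation}
Take $s=0$ and recall that $H_0\le7$ and $\sigma\le a^3$. We see that $M^h$ is bounded below by a constant, so it is a supermartingale. Taking expectations at $t=\sigma$ yields
\[
 \E[R_\sigma]+\E\int_0^\sigma\nu_u^\circ\big(g^{3/2}+a^{-2}g\big)\,\dd u\le CAK .
\]
By \eqref{eq:bracket} and Doob's inequality, the $M^\varphi$ are $L^2$-bounded martingales and $\E[M^*]\le C\sqrt{AK}$. The dormant particles of one excursion contribute at most $1$ to $H$, for a time at most $\zeta$. Therefore
\begin{equation}\label{eq:average}
 \E\int_0^\sigma H_u\,\dd u\le7\,\E\int_0^\sigma\nu^\circ_u(g)\,\dd u+\zeta\,\E[R_\sigma]\le CAKa^2 .
\end{equation}

The remaining bounds come from \eqref{eq:key} on intervals of length at most $a^{5/2}$, where its last term is $o_a(1)$. If $t\le a^{5/2}$, we take $s=0$. Otherwise we average over $s\in[t-a^{5/2},t]$. Together these give
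\[
 H^*\le7+a^{-5/2}\int_0^\sigma H_u\,\dd u+2M^*+o_a(1),
\]
so $\E[H^*]\le C\sqrt{AK}$ by \eqref{eq:average}. Taking $s=T\wedge\sigma$ and $t=\sigma$ gives $(R_\sigma-I)^+\le H^*+2M^*+o_a(1)$. This proves \eqref{eq:moments}.

Finally, let $0\le u\le a^{5/2}/2$. We apply \eqref{eq:key} between the times $T+u$ and $\sigma$, on the event $\{T+u\le\sigma\}$. By optional stopping,
\[
 \E\big[(H_\sigma+R_\sigma-R_{\sigma-a})\Ind_{(\sigma=T+a^{5/2})}\big]\le\E\big[H_{T+u}\Ind_{(T+u\le\sigma)}\big]+o_a(1).
\]
By \eqref{eq:average}, the average of the right-hand side over $u$ is $o_a(1)$. Markov's inequality gives \eqref{eq:relax}.
\end{proof}

\paragraph{The population size and the number of hits.}
We collect all errors in the single variable
\[
 \Theta=M^*+H^*+K^{-1/2}R_\sigma+K\sum_{I<i\le R_\sigma}\bar\xi_i .
\]
By Wald's identity, the last term has mean $K\,\E[\bar\xi]\,\E[(R_\sigma-I)^+]$. So \eqref{eq:marks} and \eqref{eq:moments} give
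\begin{equation}\label{eq:Theta}
 \E[\Theta]\le CA^{3/2}\sqrt K .
\end{equation}

\begin{lemma}\label{lem:paths}
Almost surely,
\begin{align}
 Z_t&=Z_0+K\textstyle\sum_{i\le R_t}\bar\xi_i+O(\Theta)&&\text{for }t\le T\wedge\sigma,\label{eq:Z}\\
 R_t&=\pi a^{-3}\textstyle\int_0^tZ_s\,\dd s+O(\Theta)&&\text{for }t\le T\wedge\sigma,\label{eq:R}\\
 Z_t&=e^{-\mu b_t}Z_T+O(\Theta)&&\text{for }T\le t\le\sigma.\label{eq:Zafter}
\end{align}
\end{lemma}

\begin{proof}
Up to time $T$ we have $b=0$. So \eqref{eq:Z} follows from \eqref{eq:ito} with $\varphi=w$, together with \eqref{eq:rhoi}. With $\varphi=v$, equation \eqref{eq:ito} reads
\[
 R_t=\frac\pi{a^3}\int_0^t\nu^\circ_s(w)\,\dd s+M^v_t+\nu_0(v)-\nu_t(v)+\sum_{i\le R_t}\rho_i(v).
\]
Since $|v|\le g\le h$, all terms after the integral are $O(\Theta)$. Including the dormant particles in the integral changes the first term by at most $\pi a^{-3}\cdot2AK\zeta R_\sigma\le K^{-1/2}R_\sigma$. This proves \eqref{eq:R}.

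For \eqref{eq:Zafter}, we use \eqref{eq:ito} for $w$ and the product rule for $e^{\mu b_t}Z_t$. As $b_T=0$, we get
\[
 Z_t-e^{-\mu b_t}Z_T=\int_{(T,t]}e^{\mu(b_s-b_t)}\Big(\dd M^w_s-\nu_s(w'-\mu w)\,\dd b_s+\dd\sum_{i\le R_s}\rho_i(w)\Big).
\]
The factor $e^{\mu(b_s-b_t)}$ is continuous and non-decreasing in $s$, and at most $1$. Integration by parts therefore bounds the martingale term by $2M^*$. The second term is at most $\pi H^*/\mu$ in absolute value, because $|w'-\mu w|\le\pi h$. The third is at most $\Theta$, by \eqref{eq:rhoi}.
\end{proof}

\paragraph{The good event.}
Let $G$ be the event on which the following four conditions hold:
\begin{enumerate}
 \item inequality \eqref{eq:small};
 \item $\Theta\le\ep^{7/4}K$;
 \item $\Ex_i$ is tame for all $i\le I\vee R_\sigma$;
 \item the event in \eqref{eq:relax} does not occur.
\end{enumerate}
The first condition fails with probability $o(\ep)$ by \eqref{eq:smallprob}, and the fourth with probability $o_a(1)$. Since $K^{-1/2}\le C\ep^3$, Markov's inequality and \eqref{eq:Theta} show that the second fails with probability at most $CA^{3/2}\ep^{5/4}=o(\ep)$. By Wald's identity, \eqref{eq:marks} and \eqref{eq:moments}, the third fails with probability at most
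\[
 \P(\text{wild})\,\E[I\vee R_\sigma]\le\frac C{AK}\big(\ep K+\sqrt{AK}\big)=O(\ep/A).
\]
Hence $\P(G^c)=o(\ep)$. For the rest of the proof we work on $G$.

By \eqref{eq:Z} and \eqref{eq:small}, we have $Z_t=K(1+O(A^{-2}))$ for $t<T\wedge\sigma$. We insert this into \eqref{eq:R} and use $\pi K/a^3=n/\theta$, which gives
\begin{equation}\label{eq:clock}
 (T\wedge\sigma)/\theta=(1+O(A^{-2}))\,R_{T\wedge\sigma}/n+O(\ep^{7/4}).
\end{equation}
As $R_{T\wedge\sigma}\le I\le nA^{-2}$, it follows that $\sigma\le(T\wedge\sigma)+a^{5/2}<a^3$. Next, \eqref{eq:Z}, \eqref{eq:Zafter} and $\xi_I\le A$ show that $Z_t\le(A+2)K<2AK$ for all $t\le\sigma$. No excursion up to time $\sigma$ is wild. The only remaining possibility is
\[
 \sigma=T+a^{5/2}=T_1 .
\]
Now $R_{T\wedge\sigma}=I$, so \eqref{eq:clock} gives \eqref{eq:time}.

By \eqref{eq:Z},
\[
 Z_T/K=1+\textstyle\sum_{i\le I}\xi_i+O(\ep^{3/2}).
\]
This exceeds $1$, because $\xi_I\ge\ep/(2\kappa)$. So $\Delta=c_0^{-1}\log(Z_T/K)\le c_0^{-1}\log(2A)$. Since $(T_1-T')/a^2\ge\sqrt a-1$, the hypothesis on $(f_x)$ gives $b_{T_1}=\Delta+o_a(1)$. Furthermore,
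\[
 \log\Big(1+\sum_{i\le I}\xi_i\Big)=\sum_{i\le I}\log\Big(1+\frac{\xi_i}{1+\xi_1+\dots+\xi_{i-1}}\Big).
\]
By \eqref{eq:small} and the concavity of the logarithm, the $i$-th term on the right lies between $(1+A^{-2})^{-1}\log(1+\xi_i)$ and $\log(1+\xi_i)$. This proves \eqref{eq:shift}.

Finally, \eqref{eq:Zafter} gives $Z_{T_1}=K+O(\ep^{7/4}K)$, so that $|e^{-A}Z_{T_1}-\kappa|\le\ep^{3/2}$. By the fourth condition, $\nu_{T_1}(g)\le H_{T_1}<1$ and there is no hit in $(T_1-a,T_1]$. All excursions are tame, so they are over by time $T_1$. Thus $\nu_{T_1}$ is the true configuration of the system at that time, and it is good. Since $I\le R_\sigma$ on $G$, the event $G$ belongs to $\G_\sigma$, and on $G$ the excursions $\Ex_1,\dots,\Ex_I$ have been revealed by time $\sigma$. The last assertion of the proposition now follows from the independence of the unexplored subtrees. \qed

\subsection{Proof of Theorems \ref{th:1} and \ref{th:2}}

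\paragraph{The random walk.}
We apply Proposition~\ref{prop:piece} to one piece after another, for as long as the events $G$ occur. From the $j$-th piece we retain the block of excursions up to and including the first breakout, and we call its length $I_j$. After the first failure of $G$, we use independent blocks with the same law. Given the earlier blocks, each block is distributed as an i.i.d.\ sequence of excursions stopped at its first breakout. Concatenating the blocks therefore produces an i.i.d.\ sequence of excursions, and $\xi_1,\xi_2,\dots$ now refer to this sequence. Set
\[
 S(s)=c_0^{-1}\sum_{i\le ns}\log(1+\xi_i),\qquad U_s=S(s)-As .
\]

We use Proposition~\ref{prop:W} with $\psi(x)=(1+x)^{\ii\lambda/c_0}-1$ and $r=c_0K/\pi$. Then $\psi'(0)=\ii\lambda/c_0$, $n=c_0r$ and $\log r=A+\log\kappa+\log(c_0/\pi)$. Writing $\Psi(\lambda)$ for the right-hand side of \eqref{eq:levy}, we obtain
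\[
 n\,\E[\psi(\xi)]=\ii\lambda A+\Psi(\lambda)+o(1),
\]
where the constant in \eqref{eq:levy} is
\[
 c=c_1+\log\frac{c_0}\pi+\int_0^\infty\Big(\log(1+x)\Ind_{(\log(1+x)\le c_0)}-x\Ind_{(x\le1)}\Big)\frac{\dd x}{x^2}.
\]
Since $A^2/n\to0$, it follows that
\[
 \E[e^{\ii\lambda U_1}]=e^{-\ii\lambda A}\big(1+\E[\psi(\xi)]\big)^{\lfloor n\rfloor}\longrightarrow e^{\Psi(\lambda)} .
\]
Up to a uniform error $A/n$, the process $U$ is a random walk with i.i.d.\ steps, taken at the times $i/n$. For such walks, convergence in law at time $1$ to $L_1$ implies convergence to $L$ in Skorokhod's topology (\cite{Skorokhod}, see also \cite[Chapter~16]{Kallenberg}). Hence $U$ converges in law to $L$.

\begin{proof}[Proof of Theorem \ref{th:2}]
Fix $t^*>0$ and let $k=\lceil t^*np\rceil$, so that $k=O(1/\ep)$. Put
\[
 s_j=(I_1+\dots+I_j)/n,\qquad t_j=T_j/\theta .
\]
The $I_j$ are independent and geometric with parameter $p$, and $np\to\infty$. So $s_k\to t^*$ in probability, by Chebyshev's inequality. As $U$ is tight, it follows that $S(s_k)/A$ is bounded in probability.

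The event $G$ occurs in each of the first $k$ pieces with probability at least $1-k\,o(\ep)=1-o(1)$. In that case, summing \eqref{eq:time} and \eqref{eq:shift} gives for $j\le k$,
\[
 |t_j-s_j|\le C\big(A^{-2}s_k+k\ep^{3/2}\big),\qquad|b_{T_j}-S(s_j)|\le C\big(A^{-2}S(s_k)+k\ep^{3/2}\big).
\]
Moreover, \eqref{eq:small} gives $0\le S(s)-S(s_j)\le c_0^{-1}A^{-2}$ for $s_j\le s<s_{j+1}$ and $j<k$. Let $\gamma$ be the piecewise linear homeomorphism of $[0,\infty)$ with $\gamma(s_j)=t_j$ for $j\le k$, and with slope $1$ after $s_k$. For $s_j\le s<s_{j+1}$ and $j<k$ we have
\[
 X'_{\gamma(s)}-U_s=b_{T_j}-S(s)-A(\gamma(s)-s).
\]
Since $k\ep^{3/2}=O(\ep^{1/2})=o(A^{-3})$, the bounds above show that
\[
 A\sup_{s\ge0}|\gamma(s)-s|\to0\qquad\text{and}\qquad\sup_{s<s_k}|X'_{\gamma(s)}-U_s|\to0
\]
in probability. As $t^*$ is arbitrary, $X'$ has the same limit as $U$ in Skorokhod's topology (see \cite[Section~3.5]{EK}).
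\end{proof}

\begin{proof}[Proof of Theorem \ref{th:1}]
Keep the notation of the previous proof and let $\delta=2A^{-2}$. With probability tending to $1$, we have $t_k>t^*-1$, and $t_j-t_{j-1}\le\delta$ for all $j\le k$, by \eqref{eq:small} and \eqref{eq:time}. Since the barrier is non-decreasing, this implies
\[
 X'_t\le X_t\le X'_{t+\delta}+A\delta\qquad\text{for all }t\le t^*-2 .
\]
The process $L$ is almost surely continuous at each fixed time, and $A\delta\to0$. By Theorem~\ref{th:2}, we conclude that $X_t-X'_t\to0$ in probability for every $t$, and that the finite-dimensional distributions of $X'$ converge to those of $L$. The same then holds for $X$.
\end{proof}

\begin{remark}
The proof also shows that, for every $t$, the configurations at all the times $T_j\le\theta t$ are good with probability tending to $1$. This is the sense in which the barrier keeps the population size constant.
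\end{remark}

\begin{thebibliography}{99}

\bibitem{BBS}
{\sc Berestycki, J., Berestycki, N., and Schweinsberg, J.}
The genealogy of branching Brownian motion with absorption.
{\em Ann. Probab. 41} (2013), 527--618.

\bibitem{BD}
{\sc Brunet, \'E., and Derrida, B.}
Shift in the velocity of a front due to a cutoff.
{\em Phys. Rev. E 56} (1997), 2597--2604.

\bibitem{BDMM}
{\sc Brunet, \'E., Derrida, B., Mueller, A.~H., and Munier, S.}
Phenomenological theory giving the full statistics of the position of fluctuating pulled fronts.
{\em Phys. Rev. E 73} (2006), 056126.

\bibitem{Chauvin}
{\sc Chauvin, B.}
Product martingales and stopping lines for branching Brownian motion.
{\em Ann. Probab. 19} (1991), 1195--1205.

\bibitem{EK}
{\sc Ethier, S.~N., and Kurtz, T.~G.}
{\em Markov Processes: Characterization and Convergence}.
Wiley, New York, 1986.

\bibitem{Kallenberg}
{\sc Kallenberg, O.}
{\em Foundations of Modern Probability}, second ed.
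Springer, New York, 2002.

\bibitem{Kesten}
{\sc Kesten, H.}
Branching Brownian motion with absorption.
{\em Stochastic Process. Appl. 7} (1978), 9--47.

\bibitem{KPP}
{\sc Kolmogorov, A.~N., Petrovskii, I., and Piskunov, N.}
\'Etude de l'\'equation de la diffusion avec croissance de la quantit\'e de mati\`ere et son application \`a un probl\`eme biologique.
{\em Bull. Univ. \'Etat Moscou, S\'er. Int. A 1}, 6 (1937), 1--25.

\bibitem{Lamperti}
{\sc Lamperti, J.}
Continuous state branching processes.
{\em Bull. Amer. Math. Soc. 73} (1967), 382--386.

\bibitem{M11}
{\sc Maillard, P.}
Branching Brownian motion with selection of the $N$ right-most particles: An approximate model.
arXiv:1112.0266 (2011), version dated February 3, 2012.

\bibitem{M16}
{\sc Maillard, P.}
Speed and fluctuations of $N$-particle branching Brownian motion with spatial selection.
{\em Probab. Theory Related Fields 166} (2016), 1061--1173.

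\bibitem{MS}
{\sc Maillard, P., and Schweinsberg, J.}
Yaglom-type limit theorems for branching Brownian motion with absorption.
arXiv:2010.16133 (2020).

\bibitem{Neveu}
{\sc Neveu, J.}
Multiplicative martingales for spatial branching processes.
In {\em Seminar on Stochastic Processes, 1987}, Birkh\"auser, Boston, 1988, pp.~223--242.

\bibitem{Skorokhod}
{\sc Skorokhod, A.~V.}
Limit theorems for stochastic processes with independent increments.
{\em Teor. Veroyatnost. i Primenen. 2} (1957), 145--177.

\end{thebibliography}
\end{document}
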